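\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\CA{{\mathcal{A}}}
\def\CC{{\mathcal{C}}}
\def\CE{{\mathcal{E}}}
\def\CF{{\mathcal{F}}}
\def\CI{{\mathcal{I}}}
\def\CK{{\mathcal{K}}}
\def\CN{{\mathcal{N}}}
\def\CO{{\mathcal{O}}}
\def\CP{{\mathcal{P}}}
\def\CV{{\mathcal{V}}}
\def\CW{{\mathcal{W}}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bZ{{\mathbb Z}}
\def\bU{{\mathbf U}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fn{{\mathfrak n}}
\def\fL{{\mathfrak L}}
\def\Proj{\operatorname{Proj}\nolimits}
\def\gr{\operatorname{gr}\nolimits}
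\def\stmod{\operatorname{{\bf stmod}}\nolimits}
\def\Stmod{\operatorname{{\bf StMod}}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\HT{\widehat{\operatorname{H}}{}}
\def\Hom{\operatorname{Hom}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Endul{\operatorname{\underline{End}}\nolimits}

\begin{document}

\title[Products of endomorphisms of the trivial module]
{Products of endomorphisms of the trivial module in a localized category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, $k$ an algebraically closed field of
characteristic $p>0$, and $V$ a finite set of closed points of
$\Proj\HHH^*(G,k)$. Carlson proved that if all maximal elementary abelian
$p$-subgroups have rank at least $3$, then the endomorphism ring of $k$
in the localization of $\stmod(kG)$ at $V$ is local with nilpotent
maximal ideal $\CI$. We determine which powers of $\CI$ vanish, in terms
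of one local invariant for each elementary abelian subgroup of rank two
whose variety meets $V$. It follows that $\CI^2=0$ if the cohomology ring
has depth at least $3$ or if $V$ avoids a certain finite set of curves,
and that the nilpotence degree is bounded in terms of $p$ and the
$p$-rank. It is not bounded in terms of the $p$-rank alone. We construct
groups of order at most $p^{47}$ for which it grows at least linearly
with $p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group and let $k$ be an algebraically closed field of
characteristic $p>0$. A closed subset $V$ of $X=\Proj\HHH^*(G,k)$
determines a Verdier localization $\CC_V$ of the stable category
$\stmod(kG)$, in which the modules supported on $V$ become zero. The
endomorphism ring $A_V$ of the trivial module in $\CC_V$ is commutative,
and it acts on all morphism groups of that category. It is also the
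stable endomorphism ring of Rickard's idempotent module $\CF_V$ \cite{R}.

Suppose that $V$ is a finite set of closed points and that the maximal
elementary abelian $p$-subgroups of $G$ have rank at least three. The
main theorem of Carlson's paper \cite[Theorem 5.4]{C} says that $A_V$ is
local, and that its maximal ideal $\CI$ satisfies $\CI^B=0$ for some
number $B$ depending on $G$ and $p$. For elementary abelian $G$ he shows
that $\CI^2=0$, and he notes that $\CI^2$ can be nonzero for the product
of a semidihedral group with a group of order two. That example rests on
his identification \cite{Cneg} of $A_V$, for $G=H\times\bZ/p$ and a
suitable point $V$, with the nonpositive Tate cohomology of $H$, whose
products were studied by Benson and Carlson \cite{BC}.

In this paper we determine the nilpotence degree. To each irreducible
curve $C$ in $X$ we attach a ring without unit $\CN_C$, defined at the
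generic point of $C$ and independent of $V$. Our main result, Theorem
\ref{thm:main}, states that for $n\ge2$ we have $\CI^n=0$ if and only if
$\CN_C^n=0$ for each of the finitely many curves $C$ that meet $V$ and
are varieties of elementary abelian subgroups of rank two. With the
nilradical of $A_V$ in place of $\CI$, this holds for every group of
$p$-rank at least two.

The theorem implies that $\CI^2=0$ unless $V$ meets the curve of an
associated prime of $\HHH^*(G,k)$. So $\CI^2=0$ for $V$ in general
position, and for all $V$ when the cohomology ring has depth at least
three. In general $\CI^{4m}=0$, where $m$ is the index of an abelian
subgroup in a Sylow $p$-subgroup, and there is also a bound that depends
only on $p$ and the $p$-rank of $G$.

These results might suggest that some fixed power of $\CI$ always
vanishes. We show in Theorem \ref{thm:unbounded} that this is false, even
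for groups of bounded $p$-rank. If $n\ge2$ and $p\ge 88n+2$, there is a
group of order at most $p^{47}$ and a point $V$ with $\CI^n\ne0$. The
same construction gives classes of arbitrarily large nilpotence degree in
negative Tate cohomology. In ordinary cohomology, large nilpotence
degrees have been known since the work of Avrunin and Carlson \cite{AC}.
The additional difficulty here is that the classes must be supported on
a point or a curve. We do not decide whether the nilpotence degree of
$\CI$ can be bounded in terms of $p$ alone.

Section 2 collects what we need about idempotent modules and detection.
In Section 3 we prove that every nilpotent element of $A_V$ comes from
the generic points of curves. That argument combines the duality methods
of Benson and Greenlees \cite{BG} with Duflot's filtration of equivariant
cohomology \cite{D2}, applied to a quotient of a unitary group as in the
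work of Quillen \cite{Q} and Symonds \cite{S1}. The main theorem is
proved in Section 4 and the upper bounds in Section 5. In Section 6 we
construct a group with cyclic center and an essential class in its
cohomology. Section 7 shows that high powers of the class are nonzero,
and the last section draws the consequences for $A_V$.

\section{Background}
Throughout, $G$ has $p$-rank $r\ge2$. We write $\HHH^*(G)$ for
$\HHH^*(G,k)$ and put $R=\HHH^*(G)$. The scheme $X$ is $\Proj$ of the
even degree subring $R^{ev}$. Primes and localizations are homogeneous,
and $V(\mathfrak a)$ is the zero set in $X$ of an ideal $\mathfrak a$. An
element of a module is \emph{$\fp$-torsion} if some power of $\fp$
annihilates it. A \emph{curve} is an irreducible closed subset of $X$ of
dimension one.

For an elementary abelian $p$-subgroup $E$, let $\fp_E$ be the prime
ideal of classes with nilpotent restriction to $E$, and let
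$X_E=V(\fp_E)$. The Krull dimension of $R/\fp_E$ is the rank of $E$, and
the minimal primes of $R$ are the $\fp_E$ with $E$ maximal \cite{Q}.

We use the following facts from \cite{R, BCR, BIK}. A specialization
closed subset $\CV$ of $X$ gives a triangle $\CE_\CV\to k\to\CF_\CV\to$
in $\Stmod(kG)$, where $\CE_\CV$ has support $\CV$ and $\CF_\CV$ has the
complementary support. The support of a tensor product is the
intersection of the supports, and only the zero object has empty support.
The module $\CF_\CV$ is a commutative ring object, and
$\Endul_{kG}(\CF_\CV)\cong\HT^0(G,\CF_\CV)$. If $\CV\subseteq\CW$, there
is a unique map $\CF_\CV\to\CF_\CW$ under $k$, and it is a ring map. For
$\fp\in X$, let $k_\fp$ be the $\CF$-module for the set of primes not
contained in $\fp$. For every module $L$ and every homogeneous $\xi\in R$
of positive degree,
\[
\HT^*(G,k_\fp\otimes L)=\HT^*(G,L)_\fp,\qquad
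\HT^*(G,\CF_{V(\xi)}\otimes L)=\HT^*(G,L)[\xi^{-1}].
\]
For $L=k$ these rings are $R_\fp$ and $R[\xi^{-1}]$. All elements of
$\HT^*(G,\CE_{V(\fp)}\otimes L)$ are $\fp$-torsion.

Let $\CE_j$ and $\CF_j$ be the idempotent modules for the set of
$\fp\in X$ with $\dim R/\fp\le j$. Thus $\CF_0=k$, and $\CF_1$
corresponds to the set of all closed points. For a curve $C=V(\fp)$, put
$\kappa_C=\CE_C\otimes\CF_1$. Comparing supports, we see that the natural
maps give isomorphisms
\begin{equation}\label{eq:decomp}
\kappa_C\cong\CE_C\otimes k_\fp,\qquad
\bigoplus_x\CE_x\cong\CE_1,\qquad
\bigoplus_C\kappa_C\cong\CE_2\otimes\CF_1,
\end{equation}
where $x$ runs over the closed points and $C$ over the curves.

\begin{lemma}\label{lem:lift}
Suppose that $\fp\in X$ has height $h\ge1$. Then any product of $h$
homogeneous $\fp$-torsion elements of $R_\fp$ lies in the image of
$\HT^*(G,\CE_{V(\fp)}\otimes k_\fp)\to R_\fp$.
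\end{lemma}

\begin{proof}
Choose homogeneous $\xi_1,\dots,\xi_h$ such that $\fp$ is minimal over
the ideal they generate. Then $\CE_{V(\fp)}\otimes k_\fp$ is the tensor
product of the modules $\CE_{V(\xi_i)}\otimes k_\fp$. The $i$th element
maps to zero in $R_\fp[\xi_i^{-1}]$, so it lifts to
$\HT^*(G,\CE_{V(\xi_i)}\otimes k_\fp)$. The tensor product of these lifts
is a lift of the product.
\end{proof}

Let $\HHH^{\le d}$ denote the quotient of a cohomology ring by its
elements of degree greater than $d$. Multiplication $E\times C_G(E)\to G$
induces a ring map from $R$ to
\[
Q_E=\HHH^*(E)\otimes\HHH^{\le d}(C_G(E)),
\]
which factors through restriction to $C_G(E)$.

\begin{thm}\label{thm:hls} \cite{HLS}
For $d$ sufficiently large, the map $R\to\prod_EQ_E$ is injective. The
product is over all elementary abelian $p$-subgroups of $G$.
\end{thm}

Let $d(G)$ be the least such $d$. We always take $d\ge d(G)$. The
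following consequences are standard, and the last is due to Duflot
\cite{D1}.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item $Q_E$ is a finitely generated Cohen--Macaulay $R$-module whose
dimension is the rank of $E$. The ideal $\fp_E$ acts nilpotently on it,
and homogeneous elements outside $\fp_E$ act injectively.
\item The $\fp$-torsion of $R_\fp$ embeds in the product of the modules
$(Q_E)_\fp$ with $\fp_E=\fp$.
\item If $E$ is central, then homogeneous elements outside $\fp_E$ are
not zero divisors in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $Q_E$ by the degree in the second factor. The layers are finite
sums of shifts of $\HHH^*(E)$, for which (1) is clear. By (1), the module
$(Q_E)_\fp$ is zero unless $\fp_E\subseteq\fp$, and it has no nonzero
$\fp$-torsion unless $\fp\subseteq\fp_E$. This gives (2). If $E$ is
central, then $R\to\HHH^*(E)\otimes R$ is injective, so (3) follows from
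(1) by letting $d$ grow.
\end{proof}

\section{Curves}
It is convenient to localize at all closed points at once, so let
$A=\HT^0(G,\CF_1)$. For a curve $C=V(\fp)$, put
\[
\Lambda_C=\HT^0(G,\kappa_C),\qquad \CO_C=(R_\fp)^0 .
\]
Thus $\CO_C$ is the local ring of $X$ at the generic point of $C$. The
maps $\kappa_C\to\CF_1\to k_\fp$ induce
\[
\Lambda_C\xrightarrow{\ \theta_C\ }A\xrightarrow{\ \gamma_C\ }\CO_C .
\]
The purpose of this section is to show that the images of the $\theta_C$
span a subspace containing the nilradical of $A$, and that the kernel of
$\theta_C$ is small.

\begin{prop}\label{prop:cousin}
\begin{enumerate}
\item Let $Y$ be a bounded complex of finitely generated $kG$-modules,
with $k$-dual $Y^\vee$. If $\HHH^*(G,Y^\vee)$ has depth at least two,
then the image of
$\HT^*(G,\CF_1\otimes Y)\to\HT^*(G,\CF_2\otimes Y)$
is contained in the image of $\HHH^*(G,Y)$.
\item For a curve $C=V(\fp)$ and $m\ge1$, the space of $b\in\Lambda_C$
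with $\fp^mb=0$ and $\theta_C(b)=0$ has finite dimension over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\CK$ be the homotopy category of complexes of injective
$kG$-modules, and write $iY$ for an injective resolution of $Y$. Let
$\Gamma_j$ and $L_j$ be the torsion and localization functors for the set
of primes of dimension at most $j$ \cite{BIK}. The acyclic complexes in
$\CK$ form a category equivalent to $\Stmod(kG)$, and $L_j(iY)$
corresponds to $\CF_j\otimes Y$. The complex $\Gamma_0(iY)$ is a
projective resolution of $Y$. See \cite{BK}.

Let $S=k[\zeta_1,\dots,\zeta_r]\subseteq R$ be generated by a homogeneous
system of parameters of even degrees. Represent each $\zeta_i$ by a chain
map of $ik$, and let it act on the $i$th factor of the injective
resolution $B=(ik)^{\otimes r}$ of $k$. These actions commute. Hence
$\Phi=\Hom_{kG}(B,-)$ is an exact functor from $\CK$ to the derived
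category of differential graded $S$-modules, and
$\HHH^*\Phi(-)=\Hom^*_\CK(ik,-)$. The latter category has functors
$\Gamma_j$ and $L_j$, defined by the primes of $S$, and $\Phi$ commutes
with them. Indeed, $R$ is finite over $S$, so the description of
$\HHH^*\Phi$ shows that $\Phi$ preserves torsion objects. It preserves
local objects by adjunction, because $B\otimes_S-$ takes Koszul complexes
to Koszul objects.

Put $W=\Phi(iY)$. Its cohomology $\HHH^*(G,Y)$ is finitely generated over
the polynomial ring $S$, so $W$ is perfect. Write $W\simeq\Hom_S(W',S)$
with $W'$ semifree of finite rank, and put $N=\HHH^*(W')$. Let
\[
0\to S\to D_r\to D_{r-1}\to\dots\to D_0\to0
\]
be the minimal graded injective resolution of $S$. The module $D_j$ is a
sum of shifted injective hulls of the $S/\fq$ of dimension $j$, and
$\Gamma_jS$ is the total complex of $D_j\to\dots\to D_0$. So
$\Gamma_jW=\Hom_S(W',\Gamma_jS)$. Up to shifts of degree, the spectral
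sequence of the filtration $\Gamma_0W\subseteq\Gamma_1W\subseteq\cdots$
therefore has first page
\[
\HHH^*(\Gamma_jW/\Gamma_{j-1}W)=\Hom_S(N,D_j),
\]
with differential induced by that of $D_\bullet$. For $j=0$, the right
side is the graded dual of $N$. The left side is the homology of $G$ with
coefficients in $Y$, which is the graded dual of $\HHH^*(G,Y^\vee)$.
Hence $N$ is a shift of the $S$-module $\HHH^*(G,Y^\vee)$.

Under the assumption of (1), $\Ext^r_S(N,S)=\Ext_S^{r-1}(N,S)=0$. In the
spectral sequence of the filtered complex $\Gamma_2W$, the columns $j=0$
and $j=1$ thus vanish on the second page. This means that
$\HHH^*(\Gamma_1W)\to\HHH^*(\Gamma_2W)$ is zero. So the composition
$\HHH^*(L_1W)\to\HHH^*(L_2W)\to\HHH^{*+1}(\Gamma_2W)$ is zero, and (1)
follows by exactness.

For (2), take $Y=k$. By \eqref{eq:decomp}, $\Lambda_C$ lies in a single
degree of $\Hom_S(N,D_2)$. The differential on this column factors
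through $\HT^*(G,\CF_1)$, so the elements $b$ in question are cocycles.
They lie in $\Hom_S(\bar N,D_2)$, where $\bar N=N/(\fp\cap S)^mN$. Since
$\dim\bar N\le2$, we have $\Hom_S(\bar N,D_3)=0$. The cocycles in
$\Hom_S(\bar N,D_2)$ therefore form the finitely generated module
$\Ext_S^{r-2}(\bar N,S)$, which has finite dimension in each degree.
\end{proof}

The ring $R$ may have depth one, so part (1) need not apply to $Y=k$. The
next lemma supplies a substitute. For the relation between duality and
Duflot's filtration, see also \cite{AFP}.

\begin{lemma}\label{lem:sigma}
There is a finite $G$-simplicial complex $\Sigma$, with cochain complex
$Y$, such that $\HHH^*(G,Y^\vee)$ has depth at least two and the unit map
$\CF_1\to\CF_1\otimes Y$ is split injective.
\end{lemma}

\begin{proof}
Embed $G$ in a unitary group $U$. Let $\Delta$ be the group of diagonal
matrices of order dividing $p$, and put $M=U/\Delta$. This is a closed
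oriented manifold, on which $G$ acts with elementary abelian stabilizers,
preserving the orientation. Let $\Sigma$ be the set of points whose
stabilizer has rank at least two. It is a subcomplex of an equivariant
triangulation.

The map $\HHH^*(\Delta)\to\HHH^*(M)$ is onto \cite{Q}, and it factors
through $\HHH^*_G(M)$. Lifting a homogeneous basis of $\HHH^*(M)$ that
contains $1$, we see that in the derived category the cochain complex
$C^*(M)$ is a sum of shifts of $k$, and that its unit map splits. The
kernel of $C^*(M)\to Y$ is a bounded complex of permutation modules whose
stabilizers have rank at most one. These modules have complexity at most
one, so $\CF_1\otimes C^*(M)\cong\CF_1\otimes Y$. This gives the
splitting.

By Poincar\'e--Lefschetz duality, $Y^\vee$ is isomorphic in the derived
category of $kG$ to a shift of $C^*(M,M\setminus\Sigma)$. Let
$M'=G\backslash U$, and let $O_i$ be the open set of points of $M'$ whose
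stabilizer in $\Delta$ has rank less than $i$. Then $\HHH^*(G,Y^\vee)$ is
a shift of
\[
\HHH^*_G(M,M\setminus\Sigma)\cong\HHH^*_\Delta(M',O_2).
\]
Duflot's theorem \cite{D2} (see also \cite{S1}) says that each
restriction $\HHH^*_\Delta(O_{i+1})\to\HHH^*_\Delta(O_i)$ is onto, and
that its kernel is a sum of shifts of modules
$\HHH^*(E)\otimes\HHH^*(F/\Delta)$, where $E\le\Delta$ has rank $i$ and
$F$ is a union of components of the set of points with stabilizer $E$.
These modules are Cohen--Macaulay of dimension $i$. Hence
$\HHH^*_\Delta(M',O_2)$ has a finite filtration whose factors have depth
at least two over $\HHH^*(\Delta)$. It is a module over
$\HHH^*_\Delta(M')=\HHH^*_G(M)$, which is finite over both
$\HHH^*(\Delta)$ and $R$. So its depth over $R$ is also at least two.
\end{proof}

\begin{thm}\label{thm:curves}
Every nilpotent element of $A$ lies in $\sum_C\theta_C(\Lambda_C)$.
\end{thm}

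\begin{proof}
Take $Y$ as in Lemma \ref{lem:sigma}. The cup product makes it a ring
object, and we have ring maps
\[
A\to\HT^0(G,\CF_2)\to\HT^0(G,\CF_2\otimes Y),
\]
of which the second is injective. By Proposition \ref{prop:cousin}(1),
the image of the composition lies in the image of $\HHH^0(G,Y)$. This
last ring is a finite product of copies of $k$, so its image is reduced.
Thus a nilpotent element of $A$ maps to zero in $\HT^0(G,\CF_2)$. It
therefore comes from $\HT^0(G,\CE_2\otimes\CF_1)=\bigoplus_C\Lambda_C$.
\end{proof}

\section{Products of endomorphisms}
From now on $V$ is a finite set of closed points of $X$, and $\CN_V$ is
the nilradical of $A_V=\Endul_{kG}(\CF_V)$. In this section we assume
nothing about $G$ except that $r\ge2$.

Let $C=V(\fp)$ be a curve. By \eqref{eq:decomp}, $\Lambda_C$ is an
$\CO_C$-module and $\iota_C=\gamma_C\theta_C$ is $\CO_C$-linear. The map
$\kappa_C\to\CF_1$ is a map of $\CF_1$-modules, and
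$\kappa_{C'}\otimes k_\fp=0$ for every curve $C'\neq C$. Hence
\begin{equation}\label{eq:linear}
a\,\theta_C(b)=\theta_C(\gamma_C(a)b),\qquad \gamma_C\theta_{C'}=0
\end{equation}
for $a\in A$, $b\in\Lambda_C$ and $C'\ne C$.

\begin{defi}
Give $\Lambda_C$ the associative product $bb'=\iota_C(b)b'$. Let $\CN_C$
be the ideal of its nilpotent elements, that is, of those $b$ for which
$\iota_C(b)$ is nilpotent. Let $T_C$ be the ideal of $\fp$-torsion
elements of $\CO_C$.
\end{defi}

By \eqref{eq:linear}, $\theta_C$ is multiplicative. The image of
$\iota_C$ lies in $T_C$. If $C$ is a component of $X$, then
$\kappa_C\cong k_\fp$ and $\CN_C$ is the nilradical of $\CO_C$. Otherwise
$\fp$ has height $h$ with $1\le h\le r-2$, the ideal $T_C$ is nilpotent,
and $\CN_C=\Lambda_C$. In that case Lemma \ref{lem:lift} gives
$T_C^h\subseteq\iota_C(\Lambda_C)\subseteq T_C$. So for $n\ge2$ the ring
$\CN_C$ is related to ordinary cohomology by the implications
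\begin{equation}\label{eq:torsion}
T_C^{\,n-1}=0\quad\Longrightarrow\quad\CN_C^n=0
\quad\Longrightarrow\quad T_C^{\,hn}=0 .
\end{equation}

For a closed point $x$, let
$\partial_x:\HT^*(G,\CF_1)\to\HT^{*+1}(G,\CE_x)$ be the component at $x$
of the connecting map of the triangle $\CE_1\to k\to\CF_1\to$. For a
given element $a$, only finitely many $\partial_xa$ are nonzero.

\begin{lemma}\label{lem:poles}
The ring map $A_V\to A$ is injective. Its image consists of the elements
$a$ with $\partial_xa=0$ for all $x\notin V$.
\end{lemma}

\begin{proof}
Tensoring the triangle above with $\CF_V$ gives a triangle
\[
\bigoplus_{x\notin V}\CE_x\to\CF_V\to\CF_1\to ,
\]
whose first map factors through $k$. The map
$\HT^0(G,\CE_x)\to\HT^0(G,k)=k$ is zero. Otherwise $k$ would be a summand
of $\CE_x$, which is impossible since $r\ge2$. Both assertions now follow
from the long exact sequence.
\end{proof}

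We regard $A_V$ as a subring of $A$.

\begin{lemma}\label{lem:germ}
Suppose that $C=V(\fp)$ is a curve and that $\gamma_C(a)\ne0$ for some
$a\in\CN_V$. Then $\fp$ is an associated prime of $R$, $C=X_E$ for some
$E$ of rank two, and $C$ meets $V$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:curves} and \eqref{eq:linear}, $\gamma_C(a)$ lies in
the image of $\iota_C$. So it is a nonzero $\fp$-torsion element of
$R_\fp$, and $\fp$ is associated. By Lemma \ref{lem:detect}(2), it has
nonzero image in $(Q_E)_\fp$ for some $E$ with $\fp_E=\fp$.

Suppose that $C\cap V=\emptyset$. Choose homogeneous $\xi_1,\xi_2$ of
positive even degree that vanish on $V$ and have no common zero on $C$.
They form a system of parameters for $Q_E$, hence a regular sequence on
it, and neither lies in $\fp$. The maps $\CF_V\to\CF_{V(\xi_i)}$ send $a$
to elements of $R[\xi_i^{-1}]$ that agree in $R[(\xi_1\xi_2)^{-1}]$ and
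map to $\gamma_C(a)$. Since
\[
Q_E[\xi_1^{-1}]\cap Q_E[\xi_2^{-1}]=Q_E
\]
inside $(Q_E)_\fp$, the image of $\gamma_C(a)$ lies in the degree zero
part of $Q_E$, which is $k$. That image is nilpotent, so it is zero. This
is a contradiction.
\end{proof}

We are ready for the main result.

\begin{thm}\label{thm:main}
Suppose that $G$ has $p$-rank at least two and that $V$ is a finite set
of closed points of $X$. For $n\ge2$, the following are equivalent.
\begin{enumerate}
\item $\CN_V^n=0$.
\item $\CN_V^n$ has finite dimension over $k$.
\item $\CN_{X_E}^n=0$ for every elementary abelian $p$-subgroup $E$ of
rank two such that $X_E$ meets $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3), and let $a_1,\dots,a_n\in\CN_V$. By Theorem \ref{thm:curves},
we can write $a_i=\sum_C\theta_C(b_{i,C})$. Then
$\iota_C(b_{i,C})=\gamma_C(a_i)$, so $b_{i,C}\in\CN_C$. By
\eqref{eq:linear},
\[
a_1\cdots a_n=\sum_C\theta_C\bigl(\gamma_C(a_1\cdots a_{n-1})\,b_{n,C}\bigr)
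=\sum_C\theta_C(b_{1,C}\cdots b_{n,C}).
\]
The terms for the curves named in (3) vanish by assumption, and the
others vanish by Lemma \ref{lem:germ}. So (3) implies (1). Clearly (1)
implies (2).

Now suppose that a curve $C=V(\fp)$ meets $V$ and that
$b=b_1\cdots b_n\ne0$, with $b_i\in\CN_C$. We show that $\CN_V^n$ has
infinite dimension. Choose $m$ so that $\fp^m$ annihilates every $b_i$,
and consider the scheme
\[
C^\circ=\Proj\bigl(R^{ev}/(\fp^m\cap R^{ev})\bigr)\setminus V .
\]
Its reduction is an irreducible curve that is not complete, so $C^\circ$
is affine. The ring $\CO(C^\circ)$ acts on the elements of $\Lambda_C$
annihilated by $\fp^m$, through its generic stalk, which is a quotient of
$\CO_C$.

For a closed point $x$, the map
$\partial_x\theta_C:\HT^*(G,\kappa_C)\to\HT^{*+1}(G,\CE_x)$ is
$R$-linear, and its target is an $x$-torsion module over the localization
$R_x$. If $x\notin C$, the map is zero, since some element of $\fp$ acts
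invertibly on the target. If $x\in C$, the map is $R_x$-linear. So for
$x\in C^\circ$ and $u\in\CO(C^\circ)$ we have
\[
\partial_x\theta_C(ub_i)=u_x\,\partial_x\theta_C(b_i),
\]
where $u_x\in(R_x)^0$ lifts the germ of $u$ at $x$. Only finitely many of
the elements $\partial_x\theta_C(b_i)$ are nonzero, and each is
annihilated by a power of the maximal ideal at $x$. By Lemma
\ref{lem:poles}, there is thus an ideal $\mathfrak c$ of finite
codimension in $\CO(C^\circ)$ such that $\theta_C(ub_i)\in A_V$ for all
$u\in\mathfrak c$ and all $i$. These elements are nilpotent, so they lie
in $\CN_V$.

Choose $u\in\mathfrak c$ that is not constant on the reduced curve. For
$j\ge n$,
\[
\theta_C(u^jb)=\theta_C(u^{j-n+1}b_1)\,\theta_C(ub_2)\cdots
\theta_C(ub_n)\in\CN_V^n .
\]
Every nonzero polynomial in $u$ is a unit at the generic point of $C$.
Hence the elements $u^jb$ are linearly independent over $k$. They are
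annihilated by $\fp^m$, so by Proposition \ref{prop:cousin}(2) their
images under $\theta_C$ span a space of infinite dimension. Thus (2)
implies (3).
\end{proof}

\section{Upper bounds}
We now return to the setting of \cite{C}.

\begin{hyp}\label{hyp}
Every maximal elementary abelian $p$-subgroup of $G$ has rank at least
three, and $V$ is a finite set of closed points of $X$.
\end{hyp}

Under this hypothesis $A_V$ is local with nilpotent maximal ideal $\CI$
\cite[Theorem 5.4]{C}, so $\CI=\CN_V$. No curve is a component of $X$,
and so \eqref{eq:torsion} applies to every curve.

\begin{thm}\label{thm:square}
Assume Hypothesis \ref{hyp}. Then $\CI^2=0$ unless $V$ meets $V(\fp)$ for
an associated prime $\fp$ of $R$ with $\dim R/\fp=2$. In particular,
$\CI^2=0$ in each of the following cases.
\begin{enumerate}
\item $V$ meets no $X_E$ with $E$ of rank two.
\item $R$ has depth at least three.
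\item The center of a Sylow $p$-subgroup has rank at least three.
\end{enumerate}
\end{thm}

\begin{proof}
If the prime of a curve $C$ is not associated, then $T_C=0$ and
$\CN_C^2=0$. So the first assertion and (1) follow from Theorem
\ref{thm:main}. The dimension of an associated prime is at least the
depth, which gives (2). Case (3) is contained in (2) by Duflot's depth
theorem \cite{D1}.
\end{proof}

Case (3) includes the elementary abelian groups treated in
\cite[Theorem 4.3]{C}. Case (2) is the counterpart of the theorem of
Benson and Carlson \cite{BC} that products in negative Tate cohomology
vanish when the depth is at least two.

\begin{thm}\label{thm:bounds}
Assume Hypothesis \ref{hyp}, and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item If $P$ has an abelian subgroup of index $m$, then $\CI^{4m}=0$.
\item The nilpotence degree of $\CI$ is bounded by a number that depends
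only on $p$ and the $p$-rank $r$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C=V(\fp)$ be a curve, and let $T$ be the ideal of $\fp$-torsion
elements of $R$. By Theorem \ref{thm:main} and \eqref{eq:torsion}, we
have $\CI^n=0$ provided that $(T_\fp)^{n-1}=0$ for every $C$. If $E$ has
rank at least three, then $\fp$ contains an element that acts injectively
on $\HHH^*(E)$. So by the hypothesis, $T$ restricts to zero on every
elementary abelian $p$-subgroup.

For (1), Lemma \ref{lem:detect}(2) reduces us to showing that $T^{4m-1}$
restricts to zero on a Sylow $p$-subgroup $H$ of $C_G(E)$, whenever
$\fp_E=\fp$. If the center of $H$ has rank at least three, then $T$
itself restricts to zero, by Lemma \ref{lem:detect}(3) applied to $H$.
Otherwise the center has rank two. Kuhn \cite[Theorems 1.7 and 1.9]{K}
proved that $d(H)\le c(2|H:H_0|-1)$, where $c$ is the rank of the center
and $H_0$ is an abelian subgroup of largest order. Since $H$ embeds in
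$P$, we get $d(H)\le4m-2$. The injective map of Theorem \ref{thm:hls} for
$H$, with $d=d(H)$, sends the restriction of $T$ into the ideal of
elements of positive degree in the second tensor factor. The $(4m-1)$st
power of that ideal is zero.

For (2), theorems of Thompson \cite[III.12.3]{H} and, for $p=2$, of Mann
\cite{Ma} bound the number of generators of every subgroup of $P$ in
terms of $r$. Symonds \cite[Theorem 1.1]{S2} proved that the $p$-groups
satisfying such a bound have only finitely many mod $p$ cohomology rings.
So the nilradical of $\HHH^*(P)$ has nilpotence degree bounded in terms
of $p$ and $r$. Restriction embeds $T$ in that nilradical.
\end{proof}

\section{A group with cyclic center}
By \eqref{eq:torsion}, long products in $\CI$ arise from torsion classes
whose nilpotence degree is large compared with the rank. We construct
such classes in this section and the next. Assume that $p\ge5$. The
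Baker--Campbell--Hausdorff formula then turns a Lie algebra of class at
most four over $\bF_p$ into a group of exponent $p$. The two have the
same center, and the subgroups are the subalgebras.

Let $m\ge9$. Call a subset $\alpha$ of $\bZ/m$ or of $\bZ$
\emph{admissible} if it has between one and four elements, no two of
which differ by $1$. Take the free Lie algebra over $k$ on generators
$e_i$, $i\in\bZ/m$, and factor out all bracket monomials except those
whose indices are distinct and form an admissible set. The result is a
graded Lie algebra
\[
\fL(m)=\bigoplus_{\alpha\text{ admissible}}\fL_\alpha ,
\]
where $\fL_\alpha$ is the multilinear part of the free Lie algebra on the
$e_i$ with $i\in\alpha$. Let $\varphi$ be the Frobenius semilinear
automorphism with $\varphi(e_i)=e_{i+1}$. Its fixed points are an
$\bF_p$-form of $\fL(m)$, and we denote the corresponding $p$-group by
$P(m)$.

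The degree one part of an element of $P(m)$ has the form
$\sum_i z^{p^i}e_i$ with $z\in\bF_{p^m}$. Let $x_i\in\HHH^1(P(m))$ be the
coefficient of $e_i$. Extend the Bockstein $\beta$ and the Steenrod power
$\CP^1$ $k$-linearly, and put $y_i=\beta x_i$. When the $x_i$ are written
in a basis defined over $\bF_p$, the coefficients of $x_i$ are the $p$th
powers of those of $x_{i-1}$. Hence $\CP^1y_i=y_{i-1}^p$.

Now take $m=9$. Expand elements of $\fL(9)$ as noncommutative
polynomials, and let $\psi:\fL(9)\to k$ be the sum of the coefficients of
the nine words
\[
e_n\,e_{n+6}\,e_{n+2}\,e_{n+4},\qquad n\in\bZ/9 .
\]
Let $\fn$ be the largest ideal of $\fL(9)$ contained in the kernel of
$\psi$. It is graded and stable under $\varphi$.

\begin{defi}\label{def:P}
Let $P$ be the $p$-group that corresponds to the Lie algebra of
$\varphi$-fixed points of $\fL(9)/\fn$.
\end{defi}

\begin{lemma}\label{lem:P}
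The ideal $\fn$ is zero in degrees one and two. The group $P$ is
nonabelian of order at most $p^{46}$, and its center $Z$ has order $p$.
\end{lemma}

\begin{proof}
Let $u=\sum u_{i,j}e_ie_j$ be an element of degree two, so that
$u_{j,i}=-u_{i,j}$. Then
\[
[[u,e_s],e_t]=ue_se_t-e_sue_t-e_tue_s+e_te_su .
\]
The four terms can contribute to $\psi$ only if $t-s$ equals $2$, $4$,
$5$ and $3$, respectively. Hence for $(s,t)$ equal to $(n+2,n+4)$,
$(n,n+4)$ and $(n+6,n)$, the values of $\psi$ on this element are
\[
u_{n,n+6},\qquad -u_{n+6,n+2},\qquad u_{n+2,n+4}.
\]
Every admissible pair occurs among these indices. So $\fn$ is zero in
degree two. If $\sum c_ie_i\in\fn$, then bracketing with $e_{i+2}$ shows
that $c_i=0$.

The central elements of $\fL(9)/\fn$ on which $\psi$ vanishes form an
ideal, which is zero by the definition of $\fn$. So the center has
dimension one, and it is the part of degree four. The bracket embeds the
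part of degree three in the dual of the part of degree one. The total
dimension is therefore at most $9+27+9+1=46$.
\end{proof}

The classes $x_i$ and $y_i$, $i\in\bZ/9$, are defined on $P$. Put
\[
f=y_0^{p+1}-y_1y_8^p\in\HHH^{2p+2}(P).
\]
The use of the operation $\beta\CP^1\beta$ in the next proof goes back to
Serre \cite{Se}.

\begin{prop}\label{prop:essential}
The class $f^2$ restricts to zero on every proper subgroup of $P$.
Consequently it is $\fp_Z$-torsion.
\end{prop}

\begin{proof}
Let $\{i,j\}$ be an admissible pair. By Lemma \ref{lem:P}, the
coefficient of $[e_i,e_j]$ is a well defined function on $P$. Its
coboundary is $\pm\frac12(x_i\otimes x_j-x_j\otimes x_i)$, so $x_ix_j=0$
in $\HHH^2(P)$. For arbitrary $i$ and $j$, put
\[
\mu_{ij}=-\beta\CP^1\beta(x_ix_j)=y_iy_{j-1}^p-y_jy_{i-1}^p .
\]
Then $f=\mu_{01}$ and $\mu_{02}=\mu_{03}=0$. The $\mu_{ij}$ are the
$2\times2$ minors of a matrix with two rows, and the Pl\"ucker relation
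gives
\[
\mu_{01}\mu_{23}=\mu_{02}\mu_{13}-\mu_{03}\mu_{12}=0 .
\]

The Frattini quotient of $P$ is its degree one part $\bF_{p^9}$. So a
maximal subgroup $H$ is the kernel of a trace form $\sum c_ix_i$, where
$c_i=c^{p^i}$ for some nonzero $c\in\bF_{p^9}$. Multiplying this form by
$x_j$, we find that on $H$
\[
c_{j-1}\,x_{j-1}x_j=c_{j+1}\,x_jx_{j+1}.
\]
All $c_i$ are nonzero. Thus on $H$ the class $x_0x_1$ is a scalar
multiple of $x_2x_3$, and $\mu_{01}$ is the same multiple of $\mu_{23}$.
It follows that $f^2$ vanishes on $H$.

If $E\not\subseteq Z$, then $C_P(E)$ is a proper subgroup and $f^2$ maps
to zero in $Q_E$. If $E\subseteq Z$, then $\fp_Z$ acts nilpotently on
$Q_E$. The last assertion now follows from Theorem \ref{thm:hls}.
\end{proof}

\section{Nonvanishing of powers}
This section is devoted to the following result. We compare a finite
group with an algebraic group by the method of Cline, Parshall, Scott and
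van der Kallen \cite{CPSK}, and then restrict to an infinitesimal
subgroup.

\begin{prop}\label{prop:nonzero}
Suppose that $g\in k[y_0,\dots,y_8]$ is a homogeneous polynomial of
degree $\ell$, with $1\le\ell\le p^2-p$, in which $y_0^\ell$ has nonzero
coefficient. Then $g$ is nonzero in $\HHH^{2\ell}(P)$. In particular,
$f^{p-2}\ne0$.
\end{prop}

Fix a multiple $a$ of $9$ with $a>8\ell$, and put $m=3a$ and
$\lambda=\ell p^a$. For an admissible set $\alpha$, let
$|\alpha|=\sum_{i\in\alpha}p^i$. The group $\bF_{p^m}^\times$ acts on
$P(m)$, with $s$ multiplying $\fL_\alpha$ by $s^{|\alpha|}$. This grades
$\HHH^*(P(m))$ by weights in $\bZ/(p^m-1)$. We choose the sign so that
$x_i$ and $y_i$ have weight $p^i$.

Let $\CA$ be the collection of admissible sets $\alpha$ of nonnegative
integers with $\max\alpha-\min\alpha\le a$. Define a unipotent algebraic
group $\bU$ as follows. Its points over a commutative $k$-algebra $B$ are
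the families
\[
(z_\alpha)_{\alpha\in\CA},\qquad z_\alpha\in\fL_\alpha\otimes B,\qquad
z_{\alpha+1}=\varphi(z_\alpha),
\]
where $\varphi$ shifts indices and acts on $B$ by the Frobenius map. The
product is given by the Baker--Campbell--Hausdorff formula, whose
$\alpha$-component involves only components indexed by subsets of
$\alpha$. As a variety, $\bU$ is the affine space whose coordinates are
the $z_\alpha$ with $0\in\alpha$. The torus $\bG_m$ acts on $\bU$, giving
$z_\alpha$ the weight $|\alpha|$. Reading indices modulo $m$ defines a
homomorphism $P(m)\to\bU(k)$, which is equivariant for
$\bF_{p^m}^\times$.

Let $K\subseteq\bU$ be defined by $z_\alpha=0$ for all $\alpha$ with
$\max\alpha\ge a$. Each term in the $\alpha$-component of a product has a
factor whose index set contains $\max\alpha$. So $K$ is a $\bG_m$-stable
subgroup scheme.

If $H$ is any of $P(m)$, $\bU$ and $K$, it has a central series
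$H=H_1\supseteq\dots\supseteq H_5=1$, in which $H_j$ is defined by the
vanishing of the components of degree less than $j$. Put
\[
H^{(j)}=H/H_{j+1}\times\prod_{i>j}H_i/H_{i+1}.
\]
Then $H^{(4)}=H$, and we write $\gr H$ for $H^{(1)}$. The central
subgroup $H_{j+1}/H_{j+2}$ of $H^{(j+1)}$ gives a
Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{J}
\begin{equation}\label{eq:ss}
\HHH^*(H^{(j)})\Longrightarrow\HHH^*(H^{(j+1)}),\qquad j=1,2,3 .
\end{equation}
These spectral sequences are natural and preserve weights.

The group $\gr\bU$ is a product of copies of $\bG_a$, the group scheme
$\gr K$ is a product of their Frobenius kernels, and $\gr P(m)$ is
elementary abelian. So their cohomology rings are free graded commutative
algebras, as follows (see \cite[Theorem 4.1]{CPSK} and \cite[I.4.27]{J}).
\begin{enumerate}
\item[(i)] $\HHH^*(\gr\bU)$ has as generators a copy of $\fL_\alpha^*$ in
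degree one for each $\alpha\in\CA$, and a copy in degree two for each
$\alpha\in\CA$ with $0\notin\alpha$. Both have weight $|\alpha|$.
\item[(ii)] $\HHH^*(\gr P(m))$ has as generators a copy of $\fL_\alpha^*$
in each of the degrees one and two, for each admissible
$\alpha\subset\bZ/m$. Suitably normalized, the generators in (i) pull
back to the corresponding generators here.
\item[(iii)] $\HHH^*(\gr K)$ is the quotient of $\HHH^*(\gr\bU)$ by the
generators of degree one with $\max\alpha\ge a$ and those of degree two
with $\max\alpha>a$.
\end{enumerate}
For $i\ge1$ we also write $y_i$ for the degree two generator in (i) with
$\alpha=\{i\}$. It is inflated from $\bU/\bU_2=\bG_a$, so it defines a
class on $\bU$ as well. A subscript $\lambda$ denotes the part of weight
$\lambda$.

\begin{lemma}\label{lem:generic}
In degrees at most $2\ell$, the map
$\HHH^*(\gr\bU)_\lambda\to\HHH^*(\gr P(m))_\lambda$ is a bijection on
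monomials, and these involve only the indices $1,\dots,a+1$. The map
$\HHH^{2\ell}(\bU)_\lambda\to\HHH^{2\ell}(P(m))_\lambda$ is injective.
\end{lemma}

\begin{proof}
A monomial of degree at most $2\ell$ in (ii) involves at most $8\ell$
indices $i\in\bZ/m$, counted with multiplicity, and its weight is
$\sum p^i$. Replace $p$ copies of an index $i$ by one copy of $i+1$, for
as long as this is possible. The weight does not change, and the process
stops after at most $8\ell$ steps. If the weight is $\lambda$, then the
final multiplicities are the base $p$ digits of $\lambda$, because
$0<\lambda<p^m-1$. Since $\ell<p^2$, the only final indices are $a$ and
$a+1$. So the original indices lie between $a-8\ell\ge1$ and $a+1$. The
same argument applies to (i). For indices in this range,
$\sum p^i\le8\ell p^{a+1}<p^m-1$, so the sum is congruent to $\lambda$
only if it equals $\lambda$. Every admissible subset of
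$\{1,\dots,a+1\}$ lies in $\CA$. This proves the first assertion.

Suppose that a map of first quadrant spectral sequences is bijective in
total degrees less than $2\ell$ and injective in total degree $2\ell$ on
some page. Then the same holds on the next page, and hence on the
abutment. Apply this successively to the parts of weight $\lambda$ of the
three spectral sequences \eqref{eq:ss}.
\end{proof}

\begin{lemma}\label{lem:weights}
The class $y_a^\ell$ is nonzero in $\HHH^{2\ell}(K)$.
\end{lemma}

\begin{proof}
Put $\epsilon=p^2/(p^2-1)$. The elements of an admissible set differ by
at least two, so $|\alpha|<\epsilon p^{\max\alpha}$. By (iii), the
generators of $\HHH^*(\gr K)$ of degree two have weight less than
$\epsilon p^a$, and those of degree one have weight less than
$\epsilon p^{a-1}$. A monomial of degree $2\ell-1$ thus has weight less
than
\[
\epsilon p^a\Bigl(\ell-1+\frac1p\Bigr)\le\ell p^a=\lambda .
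\]
The displayed inequality is equivalent to $\ell\le p^2-p$. By
\eqref{eq:ss}, it follows that $\HHH^{2\ell-1}(K^{(j)})_\lambda=0$ for
all $j$. The class $y_a^\ell$ has weight $\lambda$ and is nonzero on
$\gr K$. It is inflated from $K/K_2$, so it lies on the base of each of
the three spectral sequences, and no differential can hit it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
Reduction of indices modulo $9$ defines a homomorphism $\fL(m)\to\fL(9)$
that commutes with $\varphi$. This gives a homomorphism $P(m)\to P$,
under which $y_i$ pulls back to the sum of the $y_j$ with
$j\equiv i\pmod 9$. Let $g'$ be the part of weight $\lambda$ of the
polynomial obtained from $g$ by this substitution. It suffices to show
that $g'$ is nonzero in $\HHH^*(P(m))$.

By Lemma \ref{lem:generic}, $g'$ is a polynomial in $y_1,\dots,y_{a+1}$
that defines a class in $\HHH^{2\ell}(\bU)_\lambda$, and we need only
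prove that this class is nonzero. Restriction to $K$ kills $y_{a+1}$. The
only monomial of degree $\ell$ and weight $\ell p^a$ in $y_1,\dots,y_a$
is $y_a^\ell$. Since $9$ divides $a$, its coefficient in $g'$ is the
coefficient of $y_0^\ell$ in $g$. So $g'$ restricts to a nonzero multiple
of $y_a^\ell$, and Lemma \ref{lem:weights} applies.

The last assertion holds because $(p+1)(p-2)\le p^2-p$.
\end{proof}

\section{Examples}
Let $P$ be the group of Definition \ref{def:P}. It has exponent $p$, it
is nonabelian, and its center $Z$ has order $p$. So its maximal
elementary abelian subgroups have rank at least $2$ and at most $45$.

\begin{thm}\label{thm:unbounded}
Suppose that $n\ge2$ and that $p\ge88n+2$. Let $G=P\times\bZ/p$ and
$E=Z\times\bZ/p$, and let $V$ be any finite set of closed points that
meets $X_E$. Then $|G|\le p^{47}$, Hypothesis \ref{hyp} holds, and
$\CI^n$ has infinite dimension. In particular, the nilpotence degree of
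$\CI$ has no bound that depends only on the $p$-rank of $G$.
\end{thm}

\begin{proof}
The first two assertions are clear. Let $C=X_E$ and $\fp=\fp_E$. The
height $h$ of $\fp$ is between $1$ and $44$. We have
$R=\HHH^*(P)\otimes\HHH^*(\bZ/p)$, and $\fp$ is generated by $\fp_Z$ and
the degree one class of $\bZ/p$. So $f^2$ is $\fp$-torsion, by
Proposition \ref{prop:essential}. If $y$ is a generator of
$\HHH^2(\bZ/p)$, then
\[
t=f^2y^{-2(p+1)}\in T_C .
\]
The map $R\to R_\fp$ is injective by Lemma \ref{lem:detect}(3). Since
$88n\le p-2$, Proposition \ref{prop:nonzero} shows that $t^{44n}\ne0$.
Thus $T_C^{\,hn}\ne0$, and $\CN_C^n\ne0$ by \eqref{eq:torsion}. Theorem
\ref{thm:main} completes the proof.
\end{proof}

For the same group, $\CI^2=0$ as soon as $V$ avoids the varieties of the
elementary abelian subgroups of rank two, by Theorem \ref{thm:square}.
The group $P$ also gives long products of the kind studied in \cite{BC}.

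\begin{cor}\label{cor:tate}
If $n\ge1$ and $p\ge88n+2$, then there is a homogeneous class $\eta$ of
negative degree in $\HT^*(P,k)$ with $\eta^n\ne0$.
\end{cor}

\begin{proof}
Let $\fq=\fp_Z$, and let $x$ be the corresponding closed point. We have
$\CE_x\otimes k_\fq\cong\CE_x$, and the height of $\fq$ is between $1$
and $44$. By Lemma \ref{lem:lift}, $f^{88}$ lies in the image of
\[
\HT^*(P,\CE_x)\to\HT^*(P,k)\to\HHH^*(P)_\fq .
\]
This image is an ideal. So it contains $f^{88}\zeta^{-1}$, where
$\zeta\notin\fq$ is homogeneous of degree greater than that of $f^{88}$.
Let $\eta$ be a homogeneous preimage in $\HT^*(P,k)$. Then $\eta^n$ maps
to $f^{88n}\zeta^{-n}$, which is nonzero by Proposition
\ref{prop:nonzero} and Lemma \ref{lem:detect}(3).
\end{proof}

\begin{rem}
Theorem \ref{thm:unbounded} shows that the dependence on $p$ in Theorem
\ref{thm:bounds}(2) cannot be removed. We do not know whether the
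dependence on the rank can be removed, or whether the growth in $p$ is at
most linear when the rank is fixed. Powers of a single essential class
cannot give faster growth. By a theorem of Minh \cite{Mi}, if a $p$-group
is not elementary abelian, then the $p$th power of any class that
vanishes on all of its proper subgroups is zero.
\end{rem}

\end{document}
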